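\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{nota}{Notations}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Extremal problems for the Fourier extension operator on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximizers of two inequalities for the Fourier extension
operator of the unit sphere of $\R^d$. Constant functions were known to be
the only maximizers of Vega's $L^2\to L^q_{\rm rad}L^2_{\rm ang}$ inequality
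when $q$ is large or close to an even integer. We prove this for every
$d\geq2$ and in the whole range $q>2d/(d-1)$. We also prove that constants
are local maximizers of the endpoint Tomas--Stein inequality for all
$d\geq51$; this was known for $d\leq60$. Both proofs use transformation
operators which shift the index of a squared Bessel function.
\end{abstract}

\section{Introduction}

Let $d\geq2$ and let $\sigma$ be the uniform probability measure on $\Sp$. The
extension operator is
$$Ef(x)=\int_{\Sp}e^{ix\cdot\omega}f(\omega)\,d\sigma(\omega),\qquad x\in\R^d .$$
Write $\|f\|$ for the norm of $L^2(\sigma)$. Vega \cite{vega} proved the mixed
norm inequality
\begin{equation}\label{vega}
\|Ef\|_{q,2}:=\Big(\int_0^\infty\|Ef(r\,\cdot)\|^q\,r^{d-1}dr\Big)^{1/q}
\leq C\|f\|,\qquad q>\frac{2d}{d-1},
\end{equation}
whose range is that of the restriction conjecture and cannot be enlarged. The
endpoint Tomas--Stein inequality \cite{tomas} reads
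\begin{equation}\label{TS}
\|Ef\|_{L^q(\R^d)}\leq C\|f\|,\qquad q=\frac{2(d+1)}{d-1}.
\end{equation}
In both cases the best constant is expected to be attained at $f=1$.

Carneiro, Oliveira e Silva and Sousa \cite{css} reduced this question for
\eqref{vega} to a comparison between weighted norms of Bessel functions. They
showed that the set of exponents for which constants are the only maximizers
is open, and that it contains the admissible even integers and an interval
$(q_0(d),\infty]$ with $q_0(d)\leq(\frac12+o(1))\,d\log d$. Ciccone and Sousa
\cite{cs} lowered $q_0(d)$ in small dimensions, down to the Tomas--Stein
exponent for $d=2,3$. For \eqref{TS}, constants are global maximizers when
$d=3$ (Foschi \cite{foschi}). Their local maximality is due to Christ and Shao
\cite{chs} for $d=3$, to Carneiro, Foschi, Oliveira e Silva and Thiele
\cite{cfot} for $d=2$, and to Gon\c{c}alves and Negro \cite{gn}, with a
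numerical verification, for $2\leq d\leq60$. As far as we know, the other
exponents in the first problem and the other dimensions in the second have
remained open.

We settle the first problem for all $d$ and $q$ (Theorem \ref{main} and
Corollary \ref{sharp}), and we prove local maximality in \eqref{TS} for all the
remaining dimensions (Theorem \ref{local}). Global maximality in \eqref{TS} is
not addressed.

The method is borrowed from inverse spectral theory. Guillot and Ralston
\cite{gr}, Rundell and Sacks \cite{rusa} and Serier \cite{ser} avoid estimating
squares of Bessel functions one index at a time: an explicit operator moves the
index, and is then transferred to the function against which the square is
integrated. We use their operator inside $L^q$ norms, together with a
continuous counterpart that comes from a formula of Watson.

\section{The radial problem}

This section reduces both questions to integrals of Bessel functions. The
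reductions are those of \cite{css} and \cite{gn}.

\begin{nota}
Throughout, $2d/(d-1)<q<\infty$ and
$$\nu=\frac d2-1,\qquad P=\frac q2,\qquad \gamma=(d-1)P-d>0,\qquad
b=P-\gamma=d-\nu q .$$
For $k\in\mathbb N$ and real $\mu\geq\nu$, put $u_k(r)=r^{-\nu}J_{\nu+k}(r)$ and
$$I(\mu)=\int_0^\infty|J_\mu(r)|^q\,r^{b}\,\frac{dr}r,\qquad
\Lambda_k=I(\nu+k)=\int_0^\infty|u_k|^qr^{d-1}dr .$$
These integrals converge, since $\mu q+b\geq d$ and $\gamma>0$.
\end{nota}

If $f=\sum_{k\geq0}f_k$ is the expansion of $f$ in spherical harmonics, the
Funk--Hecke formula gives
\begin{equation}\label{funk}
Ef(r\omega)=2^\nu\Gamma(\nu+1)\sum_{k\geq0}i^ku_k(r)f_k(\omega).
\end{equation}

\subsection{Mixed norms}

\begin{prop}\label{reduction}
Let $C_k=2^\nu\Gamma(\nu+1)\Lambda_k^{1/q}$. Then
$\|Ef\|_{q,2}^2\leq\sum_kC_k^2\|f_k\|^2$, with equality when $f$ is a spherical
harmonic.
\end{prop}

\begin{proof}
By \eqref{funk},
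$\|Ef(r\,\cdot)\|^2=4^\nu\Gamma(\nu+1)^2\sum_k\|f_k\|^2u_k(r)^2$. Apply the
triangle inequality in $L^P(r^{d-1}dr)$.
\end{proof}

\subsection{Second variation}

In this subsection $q=2(d+1)/(d-1)$, so that $\gamma=1$.

\begin{nota}
Let $\mathcal C=\{\omega\mapsto ze^{iy\cdot\omega}:z\in\C,\ y\in\R^d\}$ and
$$c_k=\int_0^\infty|u_0|^{q-2}u_k^2\,r^{d-1}dr,\qquad
M_j=\int_0^\infty|u_0|^q\,r^{d-1-j}dr\quad(0\leq j<d).$$
In particular $c_0=M_0=\Lambda_0$.
\end{nota}

\begin{lem}\label{c1c2}
We have $(q-1)c_1=c_0$. If $d\geq5$, then
\begin{equation}\label{c2}
q(q-1)(c_1-c_2)=2d^2(d-4)M_4-\frac{12d}{d-1}M_2-\frac{8(d+1)}{(d-1)^2}M_0 .
\end{equation}
\end{lem}

\begin{proof}
The radial function $u_0$ solves $\Delta u_0=-u_0$ in $\R^d$. By \eqref{rec},
$u_1=-u_0'$ and $u_2=(d/r)u_1-u_0$. As $q>2$, the function $|u_0|^q$ is $C^2$
and
$$\Delta|u_0|^q=q(q-1)|u_0|^{q-2}u_1^2-q|u_0|^q .$$
Both $|u_0|^q$ and its gradient are $O(r^{-d-1})$ at infinity. Integration over
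$\R^d$ gives the first claim. Integration against $r^{-2}$, whose Laplacian is
$-2(d-4)r^{-4}$, gives
$$q(q-1)\int_0^\infty|u_0|^{q-2}u_1^2\,r^{d-3}dr=qM_2-2(d-4)M_4 .$$
One integration by parts gives
$q\int_0^\infty|u_0|^{q-2}u_0u_1r^{d-2}dr=(d-2)M_2$. Expanding $u_2^2$, we find
$$q(q-1)(c_1-c_2)=2d^2(d-4)M_4+d\big[(d-4)q-2(d-2)\big]M_2-q(q-2)M_0 .$$
Inserting the value of $q$ yields \eqref{c2}.
\end{proof}

\begin{prop}\label{hessian}
Suppose that $\sup_{k\geq2}c_k<c_1$. Then there are $\delta,c>0$ such that,
whenever $\operatorname{dist}(f,\mathcal C)<\delta\|f\|$,
\begin{equation}\label{locmax}
\|Ef\|_{L^q}^2\leq\|E1\|_{L^q}^2\|f\|^2-c\operatorname{dist}(f,\mathcal C)^2 .
\end{equation}
\end{prop}

\begin{proof}
We have $\operatorname{dist}(f,\mathcal C)^2=\|f\|^2-\sup|Ef|^2$. Since $Ef$ is
continuous and vanishes at infinity, the distance is attained. Multiplying $f$
by a nonzero element of $\mathcal C$ does not affect \eqref{locmax}, so we may
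assume that a nearest point is $1$. Write $f=1+\varphi$ and
$i^k\varphi_k=v_k+iw_k$, with $v_k,w_k$ real. Then $\|\varphi\|$ is small with
$\delta$, and $\varphi$ is orthogonal, for the real scalar product, to $1$, $i$
and all $iy\cdot\omega$. This means $\varphi_0=0$ and $v_1=0$.

By \eqref{TS} and $q>2$, the functional $\|Ef\|_{L^q}^q$ is $C^2$ on
$L^2(\sigma)$. Its Taylor expansion, computed with \eqref{funk}, has no linear
term and gives
$$\frac{\|Ef\|_{L^q}^2}{\|E1\|_{L^q}^2}
=1+\sum_{k\geq1}\frac{c_k}{c_0}\big[(q-1)\|v_k\|^2+\|w_k\|^2\big]
+o(\|\varphi\|^2).$$
By Lemma \ref{c1c2} the sum is at most $\kappa\|\varphi\|^2$, where
$$\kappa=\max\Big(\frac1{q-1},\ \sup_{k\geq2}\frac{c_k}{c_1}\Big)<1 .$$
As $\|f\|^2=1+\|\varphi\|^2$, the result follows.
\end{proof}

\begin{rem}
The comparisons we need become tight in two limits. When $\gamma\to0$, all the
$\Lambda_k$ diverge with the same leading term. When $\gamma=1$ and
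$d\to\infty$, consecutive $c_k$ have ratio close to $1$. We therefore compare
the integrals directly, by transforming one integrand into the next.
\end{rem}

\section{Transformation operators}

\subsection{Shifting the index by one}

\begin{nota}
As in \cite{ser}, let $\Phi_a(x)=\frac{\pi x}2J_{a+1/2}(x)^2$ and
$$S_a^\ast[g](x)=g(x)-\frac{4a}{x^{2a}}\int_0^xt^{2a-1}g(t)\,dt .$$
\end{nota}

For integer $a$, part (i) below is the index reduction identity of
\cite{gr,rusa,ser}. Part (ii) is its consequence for $L^P$ norms.

\begin{lem}\label{step}
Let $k\geq1$, $a=\nu+k-\frac12$ and $\Sigma=\Phi_{a-1}+\Phi_a$.
\begin{enumerate}[(i)]
\item $\Phi_a=-S_a^\ast[\Phi_{a-1}]$. Equivalently,
$x\Sigma'=2a(\Phi_{a-1}-\Phi_a)$.
\item Let $\xi=(\Phi_{a-1}-\Phi_a)/\Sigma$ and
$dm=(\Sigma/\pi)^Px^{-\gamma-1}dx$. Then $m$ is a finite measure on
$(0,\infty)$, $|\xi|<1$ almost everywhere, and
$$\Lambda_{k-1}=\int(1+\xi)^Pdm,\qquad\Lambda_k=\int(1-\xi)^Pdm .$$
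The mean value of $\xi$ with respect to $m$ is
$$\tau_k=\frac{\gamma}{(d+2k-3)P}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $j_a=\sqrt{\pi x/2}\,J_{a+1/2}$. By \eqref{rec},
$xj_a'=xj_{a-1}-aj_a$ and $xj_{a-1}'=aj_{a-1}-xj_a$. Hence $\Sigma>0$ and
$x\Sigma'=2a(\Phi_{a-1}-\Phi_a)$. This can be written
$(x^{2a}\Sigma)'=4ax^{2a-1}\Phi_{a-1}$, which integrates to (i).

The formulas for $\Lambda_{k-1}$ and $\Lambda_k$ follow from the definitions.
The function $\Sigma$ is bounded and is $O(x^{2a})$ at $0$. Since
$0<\gamma<2aP$, the measure $m$ is finite and $\Sigma^Px^{-\gamma}$ vanishes at
$0$ and at $\infty$. By (i), the derivative of this last function is
$(2aP\xi-\gamma)\Sigma^Px^{-\gamma-1}$. So the mean of $\xi$ is
$\gamma/(2aP)=\tau_k$.
\end{proof}

Thus every affine minorant of $(1+\xi)^P-(1-\xi)^P$ yields an inequality between
$\Lambda_{k-1}$ and $\Lambda_k$. Pointwise arguments of this kind are familiar
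for Hardy's operator minus the identity, see for instance \cite{strz}.

\begin{prop}\label{gain}$\,$
\begin{enumerate}[(a)]
\item If $q>4$, then $\Lambda_1<\Lambda_0$.
\item If $\varepsilon:=P-1\leq\frac12$ and $\tau_k\geq\varepsilon/8$, then
$\Lambda_k\leq e^{-2\tau_k+\varepsilon/4}\Lambda_{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take $k=1$ and $v=(1+\xi)/2$. The mean of $v$ is
$1-\frac d{2(d-1)P}\geq1-\frac1P$. For $0<v<1$ and $P>2$ we have
$(1-v)^P<(1-v)^2$, and Young's inequality gives $v\leq v^{P-1}+1-\frac1{P-1}$.
Therefore
$$v^P-(1-v)^P>v\,(2-v+v^{P-1})-1\geq\frac{Pv}{P-1}-1 .$$
The right-hand side has nonnegative mean.

(b) Let $F_+$ and $F_-$ be the even and odd parts of $(1+\xi)^P$ on $[-1,1]$. By
convexity, $F_+\leq2^\varepsilon$. The binomial series gives
$F_-=P\xi-\sum_{j\geq1}b_j\xi^{2j+1}$, where $b_j>0$ and
$$b_1=\frac{\varepsilon(1-\varepsilon^2)}6\geq\frac\varepsilon8,\qquad
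B:=\sum_{j\geq1}b_j=1+\varepsilon-2^\varepsilon\leq(1-\log2)\varepsilon
<\frac{5\varepsilon}{16}.$$
On $[-1,1]$ we have $\xi^3\leq(3\xi+1)/4$ and $\xi^{2j+1}\leq(\xi+1)/2$. Hence
$$F_-\geq\Big(P-\frac B2-\frac{b_1}4\Big)\xi-\Big(\frac B2-\frac{b_1}4\Big).$$
The slope is at least $P-B=2^\varepsilon$, and the last bracket is at most
$\varepsilon/8$. Thus $\rho:=\int F_-dm\big/\int F_+dm\geq\tau_k-\varepsilon/8\geq0$,
and $\Lambda_k/\Lambda_{k-1}=(1-\rho)/(1+\rho)\leq e^{-2\rho}$.
\end{proof}

\subsection{Shifting the index continuously}

The mean of $\xi$ carries too little information when $\tau_k$ is small. We then
move the index continuously. This is done by a first order operator whose
coefficient is Watson's integral. The same integral is classically used to study
the zeros of $J_\mu$ as functions of $\mu$ (\cite[\S15.6]{wat}, \cite{ls}).

\begin{nota}
Let $\mu\geq\max(\nu,\frac12)$ and $t=\log r$. A dot denotes $d/dt$, and
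integrals in $t$ are over $\R$. Put $y=J_\mu(r)$ and $Q=r^2-\mu^2$, so that
$\ddot y+Qy=0$. Define
$$g=2\int_0^\infty K_0(2r\sinh s)\,e^{-2\mu s}ds,\qquad h=\ddot g,\qquad
L=\frac{\dot h}h,\qquad R=\frac{r^2g}h .$$
\end{nota}

\begin{lem}\label{g}$\,$
\begin{enumerate}[(i)]
\item We have $g>0$, $\dot g<0$, $h>0$ and $-1<L\leq2$. The functions $h$,
$\ddot h/h$ and $\dot L$ are bounded. Locally uniformly in $\mu$, the functions
$g,\dot g,h$ are $O(1/r)$ as $r\to\infty$ and $O(t^2)$ as $r\to0$.
\item $R\geq\frac38(1-L)_+^2$.
\item If $\mu\geq1$, then $R\geq\frac3{16}(2-L)^2$ and
$\ddot h/h+\frac{16}3R\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $z=2r\sinh s$. Since $K_0$ is positive and decreasing, $g>0>\dot g$. Since
$(z\,d/dz)^2K_0=z^2K_0$,
$$h=2\int_0^\infty z^2K_0(z)e^{-2\mu s}ds>0 .$$
This formula also shows that $h/r^2$ decreases with $r$, whence $L\leq2$.

Now take $z$ as the variable of integration. With $T=\tanh s$ and
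$w=Te^{-2\mu s}$,
$$g=2\int_0^\infty K_0(z)\,w\,\frac{dz}z,\qquad h=2\int_0^\infty zK_0(z)\,w\,dz .$$
At fixed $z$ we have $\dot s=-T$. Hence $\dot w=\ell w$, where
$$\ell=2\mu T+T^2-1\in(-1,2\mu),\qquad\dot\ell=-(1-T^2)(\ell+1+T^2).$$
Let $\av{\cdot}$ be the average for the probability measure $2zK_0(z)w\,dz/h$.
Then
\begin{equation}\label{averages}
L=\av\ell,\qquad\frac{\ddot h}h=\av{\ell^2+\dot\ell},\qquad
R=\av{\frac{r^2}{z^2}}=\av{\frac{1-T^2}{4T^2}}.
\end{equation}
The rest of (i) follows, because $\ell$ and $\dot\ell$ are bounded and
$w\leq\min(1,z/2r)$.

From $T^2(1-T)\leq4/27$ we get
\begin{equation}\label{T}
\frac{1-T^2}{4T^2}\geq\frac{27}{16}(1-T)^2(1+T).
\end{equation}
As $\mu\geq\frac12$, we have $1-\ell\leq(1-T)(2+T)$. Moreover
$(2+T)^2\leq\frac92(1+T)$ on $[0,1]$. So the right-hand side of \eqref{T} is at
least $\frac38(1-\ell)_+^2$, and Jensen's inequality gives (ii).

Let $\mu\geq1$. Then $2-\ell\leq(1-T)(3+T)$, and $(3+T)^2\leq9(1+T)$. The same
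argument gives the first part of (iii). By \eqref{averages}, the second part
follows from
$$\ell^2\geq(1-T^2)\Big(\ell+1+T^2-\frac4{3T^2}\Big).$$
If $T^2\leq\frac23$, the right-hand side is at most $(\ell-\frac13)_+\leq\ell^2$.
If $T^2\geq\frac23$, then $\ell\geq3T^2-1\geq1$, and the right-hand side is at
most $\frac13(\ell+\frac23)\leq\ell^2$.
\end{proof}

\begin{lem}\label{flow}
The following identities hold:
\begin{gather}
\label{shift}\partial_\mu y=\tfrac12\dot g\,y-g\,\dot y,\qquad\text{hence}\qquad
\partial_\mu(y^2)=\Big(\dot g-g\frac d{dt}\Big)y^2,\\
\label{fourth}-3r^2\dot g=Qh+\tfrac14\ddot h+2r^2g,\\
\label{Iprime}I'(\mu)=\int|y|^q\,r^b\big[(P+1)\dot g+bg\big]\,dt .
\end{gather}
\end{lem}

\begin{proof}
Write $J_\mu+iY_\mu=Ne^{i\theta}$ with $N>0$. Formulas \eqref{wronsk} and
\eqref{watson} say that $N^2\dot\theta=2/\pi$ and
$\partial_\mu\theta=-g\dot\theta$. Differentiate the second relation in $t$ and
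use $N=(\pi\dot\theta/2)^{-1/2}$. This gives
$\partial_\mu N=\frac12\dot gN-g\dot N$. As $y=N\cos\theta$, we obtain
\eqref{shift}.

Apply $d^2/dt^2+Q$ to the first identity of \eqref{shift}. By Bessel's equation
the left-hand side becomes $2\mu y$, and the right-hand side becomes
$(\frac12\dot h+2Q\dot g+\dot Qg)y$. So
$$\tfrac12\dot h+2Q\dot g+2r^2g=2\mu .$$
One more derivative in $t$ gives \eqref{fourth}.

Finally \eqref{shift} gives
$\partial_\mu|y|^q=P\dot g|y|^q-g\frac d{dt}|y|^q$. By \eqref{asympt} and Lemma
\ref{g}(i), both terms, multiplied by $r^b$, are $O(t^2r^d)$ at $0$ and
$O(r^{-\gamma})$ at infinity, locally uniformly in $\mu$. We may thus
differentiate under the integral sign and integrate by parts, which gives
\eqref{Iprime}.
\end{proof}

\begin{rem}
In \eqref{Iprime} the shift of the index has been transferred to the weight. If
$b>0$, the new weight changes sign. Identity \eqref{fourth} makes the coefficient
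$Q$ of Bessel's equation appear in it, and this will give the sign of the
integral.
\end{rem}

\section{The extremal problems}

We can now state the main result.

\begin{thm}\label{main}
For every $d\geq2$ and every $q$ with $2d/(d-1)<q<\infty$,
$$\Lambda_0>\Lambda_1>\Lambda_2>\cdots.$$
\end{thm}

Together with Proposition \ref{reduction}, it gives the sharp form of
\eqref{vega}. (The case $q=\infty$ is contained in \cite{css}.)

\begin{coro}\label{sharp}
For the same $d$ and $q$, and all $f\in L^2(\sigma)$,
$$\|Ef\|_{q,2}^2\leq C_0^2\|f\|^2-(C_0^2-C_1^2)\Big\|f-\int f\,d\sigma\Big\|^2,
\qquad C_0>C_1,$$
with equality for spherical harmonics of degree $0$ or $1$. The best constant in
\eqref{vega} is therefore
$$C_0=2^\nu\Gamma(\nu+1)\Big(\int_0^\infty|r^{-\nu}J_\nu(r)|^q\,r^{d-1}dr\Big)^{1/q},$$
and the maximizers are exactly the nonzero constants.
\end{coro}

\begin{proof}[Proof of the theorem]
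If $b\leq0$, then $d\geq3$. By \eqref{Iprime} and $g>0>\dot g$, we get
$I'(\mu)<0$ for all $\mu\geq\nu$.

Let $b>0$. If $q\leq4$, Lemma \ref{negative} below gives $I'(\mu)<0$ for all
$\mu\geq\nu$. If $q>4$, it gives $I'(\mu)<0$ for $\mu\geq\nu+1$, and
$\Lambda_0>\Lambda_1$ is Proposition \ref{gain}(a).
\end{proof}

\begin{lem}\label{negative}
Let $b>0$ and $\mu\geq\nu$. If $\mu\geq1$ or $q\leq4$, then $I'(\mu)<0$.
\end{lem}

\begin{proof}
Note that $q\leq4$ forces $d\geq3$, so $\mu\geq\frac12$ in both cases. Put
$$\eta=2-b=\nu(q-2)\in[0,2),\qquad
\beta=2-\frac{3b}{P+1}=\frac{\eta+2\gamma}{P+1},\qquad F=r^{-\eta}h ,$$
and observe that $\gamma=\eta+P-2$. By \eqref{fourth} and \eqref{Iprime},
\begin{equation}\label{start}
-\frac3{P+1}I'(\mu)=\int F|y|^q\Big[Q+\frac{\ddot h}{4h}+\beta R\Big]dt .
\end{equation}

Multiply $Qy=-\ddot y$ by $F|y|^{q-2}y$ and integrate by parts:
$$\int FQ|y|^qdt=(q-1)\int F|y|^{q-2}\dot y^2dt-\frac1q\int\ddot F|y|^qdt .$$
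Let $\lambda(t)$ be real and $C^1$, with $\lambda$ and $\dot\lambda$ bounded.
Expanding $\big(\dot y+\frac{\lambda y}{q-1}\big)^2\geq0$ and integrating by parts
again, we get
$$(q-1)\int F|y|^{q-2}\dot y^2dt\geq
\int\Big[\frac2q\frac d{dt}(F\lambda)-\frac{F\lambda^2}{q-1}\Big]|y|^qdt .$$
By \eqref{asympt} and Lemma \ref{g}(i), the integrands and boundary terms in these
two computations are $O(r^{\mu q-\eta})$ at $0$ and $O(r^{-\gamma-1})$ at infinity.
Since $\mu q>\eta$, they are justified. Now
$$\frac{\dot F}F=L-\eta,\qquad\frac{\ddot F}F=\dot L+(L-\eta)^2,\qquad
\frac{\ddot h}h=\dot L+L^2 .$$
Hence \eqref{start} is at least $\int F|y|^q\,\Pi\,dt$, where
\begin{equation}\label{Pi}
\Pi=\frac{\dot L+L^2}4-\frac{\dot L+(L-\eta)^2}q
+\frac2q\big(\dot\lambda+\lambda(L-\eta)\big)-\frac{\lambda^2}{q-1}+\beta R .
\end{equation}
It remains to choose $\lambda$ so that $\Pi>0$ everywhere.

\medskip
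\emph{The case $d=2$.} Here $\eta=0$, $q>4$, $\mu\geq1$ and
$\beta=2(q-4)/(q+2)$. With $\lambda=0$,
$$\Pi=\frac{q-4}{4q}\Big[\frac{\ddot h}h+\frac{8q}{q+2}R\Big].$$
This is positive by Lemma \ref{g}(iii), since $8q/(q+2)>16/3$ and $R>0$.

\medskip
\emph{The case $d\geq3$.} Here $\eta>0$. We take
$$\lambda=\frac{4-q}8L-\frac{q-1}q\eta .$$
The terms in $\dot L$ cancel, and \eqref{Pi} becomes
$$q^2\Pi=\eta(2L-\eta)-\frac{q^2(4-q)^2}{64(q-1)}L^2+q^2\beta R .$$
We claim that the fraction is at most $\eta/4$. If $q\leq4$, this follows from
$4-q=2(\eta-\gamma)<2\eta$ and
$$8(q-1)-q^2(4-q)=(q-2)(q^2-2q+4)\geq0 .$$
If $q>4$, then $\eta<2$ forces $d=3$, $q<6$ and $\eta=(q-2)/2$. The claim then
follows from $q^2/(q-1)<8$ and $(q-4)^2\leq q-2$. Consequently
$$\frac{q^2}\eta\Pi\geq\Pi_0:=AR-\eta+2L-\frac{L^2}4,\qquad
A=\frac{q^2\beta}{\eta}=\frac{4P^2}{P+1}\Big(1+\frac{2\gamma}\eta\Big).$$

Suppose first that $\mu\geq1$, and let $\bar\eta=\max(1,\eta)\in[1,2]$. For
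$1\leq\eta\leq2$ we have $1+2\gamma/\eta\geq3-2/\eta\geq\eta$, because
$\gamma\geq\eta-1$. So $A\geq2\bar\eta$ in all cases. By Lemma \ref{g}(iii),
$$\Pi_0\geq\bar\eta\Big[\frac38(2-L)^2-1\Big]+2L-\frac{L^2}4 .$$
The right-hand side is affine in $\bar\eta$. It equals $(L+2)^2/8$ at
$\bar\eta=1$ and $1-L+L^2/2$ at $\bar\eta=2$. Both values are positive, as $L>-1$.

Suppose now that $\mu<1$. Then $d=3$ and $3<q\leq4$, so $\eta\leq1$ and
$A\geq18/5$. By Lemma \ref{g}(ii),
$$\Pi_0\geq\frac{27}{20}(1-L)_+^2-1+2L-\frac{L^2}4 .$$
For $1\leq L\leq2$ this is at least $\frac34$. For $L\leq1$ it equals
$\frac7{20}(1-L)^2+\frac34L^2>0$.
\end{proof}

We turn to the Tomas--Stein inequality.

\begin{thm}\label{local}
Let $d\geq51$ and $q=2(d+1)/(d-1)$. There are $\delta,c>0$ such that
\eqref{locmax} holds for all $f\in L^2(\sigma)$ with
$\operatorname{dist}(f,\mathcal C)<\delta\|f\|$.
\end{thm}

Gon\c{c}alves and Negro \cite{gn} proved that constants are local maximizers of
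$\|Ef\|_{L^q}/\|f\|$, for this $q$, when $2\leq d\leq60$. The two ranges overlap.

\begin{coro}
Constant functions are local maximizers of the endpoint Tomas--Stein inequality in
every dimension $d\geq2$.
\end{coro}

\begin{proof}[Proof of the theorem]
We check the hypothesis of Proposition \ref{hessian}. Here $\gamma=1$ and
$\varepsilon=P-1=2/(d-1)\leq1/25$. We have
$\tau_1>\tau_2>\tau_3\geq\varepsilon/8$ and
$$\tau_1+\tau_2+\tau_3=\frac1P\Big(\frac1{d-1}+\frac1{d+1}+\frac1{d+3}\Big)
\geq\frac3{(d+1)P}=\frac{3\varepsilon}{2P^2}.$$
Three applications of Proposition \ref{gain}(b) give
$$\log\frac{\Lambda_3}{\Lambda_0}\leq-\Big(\frac3{P^2}-\frac34\Big)\varepsilon
\leq-2.02\,\varepsilon .$$
On the other hand,
$$P\log(q-1)=(1+\varepsilon)\log(1+2\varepsilon)\leq2\varepsilon+\varepsilon^3
\leq2.01\,\varepsilon .$$
For $k\geq3$, Lemma \ref{c1c2}, H\"older's inequality and Theorem \ref{main} now
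give
$$\frac{c_k}{c_1}=(q-1)\frac{c_k}{c_0}
\leq(q-1)\Big(\frac{\Lambda_k}{\Lambda_0}\Big)^{1/P}
\leq(q-1)\Big(\frac{\Lambda_3}{\Lambda_0}\Big)^{1/P}<1 .$$
The index $k=2$ is treated in the next lemma.
\end{proof}

\begin{lem}
If $d\geq51$ and $q=2(d+1)/(d-1)$, then $c_2<c_1$.
\end{lem}

\begin{proof}
Let $X=d^2\sqrt{M_4/M_0}$. By the Cauchy--Schwarz inequality,
$M_2\leq XM_0/d^2$. So \eqref{c2} gives
\begin{align*}
\frac{d\,q(q-1)}{M_0}(c_1-c_2)
&\geq2\Big(1-\frac4d\Big)X^2-\frac{12X}{d-1}-\frac{8d(d+1)}{(d-1)^2}\\
&\geq1.84X^2-0.24X-8.49 .
\end{align*}
This is positive when $X^2\geq5$, which we now prove. We have $\nu\geq49/2$,
$\varepsilon=P-1=1/(\nu+\frac12)$ and
$$M_j=\int_0^\infty(rJ_\nu^2)^P\,r^{-2-j}dr .$$

By \eqref{WS}, $2\nu J_\nu^2\,dr/r$ is a probability measure, under which $\sqrt r$
has mean
$$2\nu\,\frac{\sqrt{\pi/2}}{\Gamma(3/4)^2}\,\frac{\Gamma(\nu+1/4)}{\Gamma(\nu+3/4)}
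\leq\frac{1.68\,\nu}{\sqrt{\nu-1/4}}\leq\sqrt{3\nu}.$$
Here we used the logarithmic convexity of $\Gamma$ and $\Gamma(3/4)^2>3/2$. Since
$|J_\nu|\leq1$ and $2\varepsilon\leq1$, Jensen's inequality yields
\begin{equation}\label{M0}
M_0\leq\int_0^\infty J_\nu^2\,r^{\varepsilon-1}dr\leq\frac{(3\nu)^\varepsilon}{2\nu}.
\end{equation}

Next, \eqref{WS} and \eqref{bounds} give
\begin{gather*}
\int_0^\infty J_\nu^2\,\frac{dr}{r^5}=\frac3{16\nu(\nu^2-1)(\nu^2-4)}
\geq\frac3{16\nu^5}+\frac{15}{16\nu^7},\\
\int_0^{\nu/2}J_\nu^2\,\frac{dr}{r^5}\leq\frac{16\,(e/4)^{2\nu}}{\nu^4(2\nu-4)}
\leq\frac{16}{2^{\nu}\nu^5}\leq\frac{15}{16\nu^7}.
\end{gather*}
By subtraction and H\"older's inequality,
$$\frac3{16\nu^5}\leq\int_{\nu/2}^\infty(rJ_\nu^2)\,\frac{dr}{r^6}
\leq M_4^{1/P}\Big(\frac{32}{5\nu^5}\Big)^{\varepsilon/P},
\quad\text{so}\quad M_4\geq\frac3{16\nu^5}\Big(\frac{15}{512}\Big)^\varepsilon .$$
Combine this with \eqref{M0}, $d=2(\nu+1)$ and $\log(1+1/\nu)\geq\varepsilon$:
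$$X^2\geq6\Big(1+\frac1\nu\Big)^4\Big(\frac5{512\,\nu}\Big)^\varepsilon
\geq6\Big(\frac{5e^4}{512\,\nu}\Big)^\varepsilon\geq6\,(2\nu)^{-\varepsilon}.$$
The function $\log(2\nu)/(\nu+\frac12)$ decreases for $\nu\geq49/2$, and its value
at $49/2$ is less than $0.16<\log(6/5)$. Hence $X^2>5$.
\end{proof}

\section{Bessel functions}

We collect the classical facts used above, all of which can be found in
\cite{wat}. Here $r>0$ and $\mu\geq0$.

\begin{itemize}
\item Recurrence relations (\S3.2):
\begin{equation}\label{rec}
rJ_\mu'=rJ_{\mu-1}-\mu J_\mu=\mu J_\mu-rJ_{\mu+1}.
\end{equation}

\item Behaviour at the endpoints, locally uniformly in $\mu$ (\S3.1, \S7.21):
\begin{equation}\label{asympt}
J_\mu,\ rJ_\mu'=O(r^\mu)\quad(r\to0),\qquad
J_\mu,\ J_\mu'=O(r^{-1/2})\quad(r\to\infty).
\end{equation}

\item Global bounds (\S3.31, \S13.42), the last one for $\mu>0$:
\begin{equation}\label{bounds}
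|J_\mu(r)|\leq1,\qquad
|J_\mu(r)|\leq\frac{(r/2)^\mu}{\Gamma(\mu+1)}\leq\Big(\frac{er}{2\mu}\Big)^\mu .
\end{equation}

\item The Wronskian (\S3.63) and Watson's formula (\S13.73):
\begin{gather}
\label{wronsk}r\,(J_\mu Y_\mu'-Y_\mu J_\mu')=\frac2\pi,\\
\label{watson}J_\mu\,\partial_\mu Y_\mu-Y_\mu\,\partial_\mu J_\mu
=-\frac4\pi\int_0^\infty K_0(2r\sinh s)\,e^{-2\mu s}ds .
\end{gather}
The function $K_0$ is positive and decreasing on $(0,\infty)$ and solves
$(z\,d/dz)^2K_0=z^2K_0$. It is $O(|\log z|)$ at $0$ and decays exponentially at
infinity.

\item The Weber--Schafheitlin integral (\S13.41), for $0<\alpha<2\mu+1$:
\begin{equation}\label{WS}
\int_0^\infty J_\mu(r)^2\,\frac{dr}{r^\alpha}=
\frac{\Gamma(\alpha)\,\Gamma\big(\mu+\frac{1-\alpha}2\big)}
{2^\alpha\,\Gamma\big(\frac{1+\alpha}2\big)^2\,\Gamma\big(\mu+\frac{1+\alpha}2\big)} .
\end{equation}
\end{itemize}

\end{document}
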